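\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[Spectrum, entropy and the fundamental group]{Spectral rigidity and entropy flexibility for manifolds with a given fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Consider a regular covering $\Mt$ of a closed connected Riemannian manifold $M^n$, with deck group $G$. Two basic measures of its size at infinity are the volume entropy and the bottom of the spectrum,
\[
v=\lim_{r\to\infty}\frac{\ln \mathrm{vol}\,B_{\Mt}(x,r)}{r},\qquad
\lambda_0=\inf_{\phi\in C^1_c(\Mt)}\frac{\int|\nabla\phi|^2}{\int\phi^2}.
\]
When $\Ric\geq-(n-1)$ they satisfy $4\lambda_0\leq v^2\leq(n-1)^2$. The extreme cases are understood:
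\begin{itemize}
\item if $4\lambda_0=(n-1)^2$, then $M$ is hyperbolic (X. Wang \cite{W});
\item if $v=n-1$, then $M$ is hyperbolic (Ledrappier and Wang \cite{LeW}; see also \cite{Liu});
\item if $v\geq n-1-\varepsilon(n,D)$ and $\mathrm{diam}\,M\leq D$, then $M$ is diffeomorphic to a hyperbolic manifold (Chen, Rong and Xu \cite{CRX}).
\end{itemize}

These bounds involve the dimension and ignore the group. Yet it is the group that decides whether the invariants are positive: $v>0$ iff $G$ has exponential growth, and $\lambda_0>0$ iff $G$ is non-amenable \cite{Br}. In this paper we ask how large they can be for a \emph{given} group. The two answers are opposite. For $\lambda_0$ there is a sharp bound, with a rigidity theorem, in which $n$ plays no role. For $v$, no group of exponential growth improves on $n-1$.

Fix a finite generating set $\Sigma$ of $G$. Recall that $\ell^pH^1(G)\neq0$ if there is a function $c:G\to\mathbb R$, not of the form constant $+\,\ell^p$, with
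\[
\sum_{g\in G,\,s\in\Sigma}|c(gs)-c(g)|^p<\infty .
\]
Let $p(G)$ be the infimum of the $p>1$ for which this happens. Pansu \cite{Pa} showed that $p(G)=k-1$ for a cocompact lattice of $\mathbb H^k$. For every non-elementary Gromov hyperbolic group, $p(G)\leq\max\{1,Q\}$, where $Q$ is the Ahlfors regular conformal dimension of $\partial G$ (Bourdon and Pajot \cite{BP}). Our first result holds for all groups.

\begin{theorem}\label{est}
Let $M^n$ be closed with $\Ric\geq-\kappa$, where $\kappa>0$, and let $\Mt$ be a regular covering with deck group $G$. Then
\[
4\lambda_0\leq\kappa\max\{p(G),p_n\},\qquad p_n=\max\Big\{3,\frac{4(n-2)}{n-1}\Big\}<4 .
\]
\end{theorem}

For $\kappa=n-1$ and $n\geq5$ this reads $\lambda_0\leq\max\{(n-1)p(G)/4,\ n-2\}$. It contains the bound $\lambda_0\leq n-2$ which Li and J. Wang \cite{LiW} give for groups with infinitely many ends, where $p(G)=1$. For $n\geq 6$ it also shows that an almost maximal $\lambda_0$ forces $p(G)$ to be almost $n-1$ or larger, whatever the diameter. Our main theorem settles the case of equality.

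\begin{theorem}\label{rig}
Let $\Mt$ be a regular covering of a closed manifold $M$ of any dimension, with non-elementary hyperbolic deck group $G$. Let $q\geq\max\{4,p(G)\}$; for instance, $q$ may be the conformal dimension of $\partial G$ when this is at least $4$. If $\Ric\geq-q$, then
\[
\lambda_0\leq q^2/4 .
\]
Equality holds iff $q$ is an integer and $\Mt$ is isometric to $\mathbb H^{q+1}\times F$ with $F$ compact.
\end{theorem}

Thus Cheng's estimate \cite{Ch} and Wang's rigidity theorem survive when $n-1$ is replaced by the conformal dimension of the group. In the case of equality, $G$ is a real hyperbolic lattice up to a finite kernel. Even when $G$ is known to be such a lattice, we obtain a splitting theorem.

\begin{corollary}\label{cor}
Let $M$ be a closed manifold of any dimension whose fundamental group is that of a closed hyperbolic $k$-manifold, $k\geq5$. If $\Ric\geq-(k-1)$, then its universal covering has $\lambda_0\leq(k-1)^2/4$. Equality holds iff that covering is isometric to $\mathbb H^k\times F$ with $F$ compact.
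\end{corollary}

In view of \cite{LeW} one expects the same statements for $v^2$ in place of $4\lambda_0$. They fail as badly as possible, even under two-sided bounds on the sectional curvature $K$.

\begin{theorem}\label{flex}
Let $n\geq4$, let $G$ be a finitely presented group of exponential growth, and let $\varepsilon>0$. There is a closed Riemannian $n$-manifold $M$ with $\pi_1(M)\cong G$ and $-1\leq K\leq\varepsilon$ whose universal covering has $v>n-1-\varepsilon$.
\end{theorem}

So, among closed $n$-manifolds with $\Ric\geq-(n-1)$ and a given fundamental group, the supremum of $v$ is either $0$ or $n-1$. The examples of Gromov and Thurston \cite{GT} show that the diameter bound in \cite{CRX} is needed, but they are negatively curved. By Theorem \ref{flex}, without that bound the group can just as well be free or solvable.

Theorem \ref{est} belongs to the family of vanishing theorems proved by combining a Bochner formula with a refined Kato inequality. See \cite{LiW} for harmonic functions, and Chang, Chen and Wei \cite{CCW} for the nonlinear case. The choice that gives a sharp and dimension-free constant is to represent an $\ell^p$ class by a $3$-harmonic function, whatever the value of $p$. For Theorem \ref{rig} there is in general no such function at the exponent $q$ itself. We let $p$ decrease to $q$, recenter by deck transformations, and find a Killing field in the limit.

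Section 2 constructs the $3$-harmonic functions and proves Theorem \ref{est}. Section 3 contains the proof of Theorem \ref{rig}. Section 4, which is independent of the other two, proves Theorem \ref{flex}.

\section{An integral inequality}

Throughout this section and the next we assume $\lambda_0>0$, as we may. Then $G$ is non-amenable, so $\|c\|_p\leq C\|dc\|_p$ for finitely supported functions on $G$, where $dc$ denotes the differences along edges. Applying this to $(|c|-t)_+$, we see that a function tending to zero with $dc\in\ell^p$ lies in $\ell^p$. A nontrivial class therefore stays nontrivial when $p$ increases, and $\ell^pH^1(G)\neq0$ for all $p>p(G)$.

A function $u$ is \emph{$3$-harmonic} if $\mathrm{div}(|\nabla u|\nabla u)=0$ weakly. Such a function is $C^{1,\alpha}$, and it is smooth where $\nabla u\neq0$. If it is defined on $B(x,2)$, then
\begin{equation}\label{reg}
\|\nabla u\|_{C^\alpha(B(x,1))}\leq C\inf_{a\in\mathbb R}\|u-a\|_{L^3(B(x,2))};
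\end{equation}
see \cite{DB,T}. The constant is independent of $x\in\Mt$ because $M$ is compact.

\begin{proposition}\label{exist}
If $p>\max\{3,p(G)\}$, there is a nonconstant $3$-harmonic function $u$ on $\Mt$ with $|\nabla u|\in L^p$.
\end{proposition}

\begin{proof}
Take a function $c$ on $G$ representing a nontrivial class, and interpolate it by a $G$-equivariant partition of unity. This gives a smooth $u_0$ with $|\nabla u_0|\in L^p$ and $u_0\notin\mathbb R+L^p$.

Exhaust $\Mt$ by smooth bounded domains $\Omega_j$. Let $u_j$ be $3$-harmonic in $\Omega_j$ and equal to $u_0$ outside. Then $h=u_j-u_0$ is bounded and lies in $W^{1,3}_0(\Omega_j)$. We apply the definition of $\lambda_0$ to $|h|^{p/2}$ and use H\"older's inequality:
\[
\lambda_0\int|h|^p\leq\frac{p^2}{4}\int|h|^{p-2}|\nabla h|^2
\leq\frac{p^2}{4}\Big(\int|h|^p\Big)^{1/3}\Big(\int|h|^{p-3}|\nabla h|^3\Big)^{2/3}.
\]
Testing the equation against $|h|^{p-3}h$ gives
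\[
\int|h|^{p-3}|\nabla u_j|^3=\int|h|^{p-3}|\nabla u_j|\langle\nabla u_j,\nabla u_0\rangle ,
\]
so $\int|h|^{p-3}|\nabla u_j|^3\leq\int|h|^{p-3}|\nabla u_0|^3$. Together these yield
\[
\|h\|_p^p\leq C\int|h|^{p-3}|\nabla h|^3\leq8C\int|h|^{p-3}|\nabla u_0|^3\leq 8C\|h\|_p^{p-3}\|\nabla u_0\|_p^3 .
\]
Thus $u_j-u_0$ is bounded in $L^p$. By (\ref{reg}) a subsequence of $u_j$ converges in $C^1_{loc}$ to a $3$-harmonic function $u$ with $u-u_0\in L^p$. In particular $u$ is not constant. Finally, (\ref{reg}) and the local Poincar\'e inequality give
\[
|\nabla u|^p(x)\leq C\int_{B(x,2)}\big(|u-u_0|^p+|\nabla u_0|^p\big),
\]
and we integrate in $x$.
\end{proof}

For such a function put $f=|\nabla u|$ and $\phi=f^{p/2}$. On $\Omega=\{f>0\}$ put $e=\nabla u/f$ and $f_1=\langle\nabla f,e\rangle$, and let $B$ be the restriction of $D^2u$ to $e^\perp\times e^\perp$. We have $D^2u(e,\cdot)=df$, and the equation says $\Delta u=-f_1$. Hence
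\begin{equation}\label{kato}
\mathrm{tr}\,B=-2f_1,\qquad |D^2u|^2=2|\nabla f|^2-f_1^2+|B|^2 .
\end{equation}
Since $|B|^2\geq4f_1^2/(n-1)$, the quantity
\[
E=(p-4)f_1^2+|B|^2
\]
is nonnegative for $p\geq p_n$.

\begin{proposition}\label{ineq}
Suppose $\Ric\geq-\kappa$ and $p\geq p_n$. If $u$ is $3$-harmonic with $|\nabla u|\in L^p$, then $\phi\in W^{1,2}(\Mt)$ and
\begin{equation}\label{int}
\frac4p\int|\nabla\phi|^2+\int_\Omega\Big(f^{p-2}E+\big(\Ric(e,e)+\kappa\big)\phi^2\Big)\leq\kappa\int\phi^2 .
\end{equation}
\end{proposition}

\begin{proof}
For any two vector fields,
\[
\mathrm{div}(\nabla_XV)=\mathrm{tr}(\nabla V\circ\nabla X)+X(\mathrm{div}\,V)+\Ric(X,V).
\]
With $X=\nabla u$ and $V=f\nabla u$ this becomes, on $\Omega$,
\[
\mathrm{div}\big(f^2(\nabla f+f_1e)\big)=f\big(|D^2u|^2+|\nabla f|^2\big)+f^3\Ric(e,e).
\]
Multiplying the vector field by $f^{p-3}$ and using (\ref{kato}), we get
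\begin{equation}\label{boch}
\mathrm{div}\big(f^{p-1}(\nabla f+f_1e)\big)=f^{p-2}\big(p|\nabla f|^2+E\big)+f^p\Ric(e,e).
\end{equation}

Let $0\leq\chi\leq1$ have compact support, with $|\nabla\chi|\leq\delta$. Let $0\leq\eta\leq1$ be a smooth nondecreasing function on $[0,\infty)$ which vanishes near $0$. As $f$ is continuous, $\chi^2\eta(f)$ has compact support in $\Omega$. We multiply (\ref{boch}) by it and integrate by parts. The term containing $\eta'$ is $-\int\chi^2\eta'f^{p-1}(|\nabla f|^2+f_1^2)\leq0$. The term containing $\nabla\chi$ is at most
\[
4\delta\int\chi\eta f^{p-1}|\nabla f|\leq2\delta\int\chi^2\eta f^{p-2}|\nabla f|^2+2\delta\int f^p .
\]
Therefore
\[
\int\chi^2\eta\Big((p-2\delta)f^{p-2}|\nabla f|^2+f^{p-2}E+(\Ric(e,e)+\kappa)f^p\Big)\leq(\kappa+2\delta)\int f^p .
\]
All terms on the left are nonnegative for small $\delta$. Let $\eta\to1$ on $(0,\infty)$, then $\chi\to1$ and $\delta\to0$. Fatou's lemma gives (\ref{int}) with the first integral taken over $\Omega$. The locally Lipschitz functions $(\phi-t)_+$ then converge in $W^{1,2}$ as $t\to0$. So $\phi\in W^{1,2}$, with $\nabla\phi=0$ almost everywhere outside $\Omega$.
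\end{proof}

The left side of (\ref{int}) is at least $(4\lambda_0/p)\int\phi^2$. By Proposition \ref{exist} we obtain $4\lambda_0\leq\kappa p$ for every $p>\max\{p(G),p_n\}$. This proves Theorem \ref{est}.

\section{The rigidity theorem}

The inequality in Theorem \ref{rig} follows from Theorem \ref{est}, and $\mathbb H^{q+1}\times F$ has $\lambda_0=q^2/4$. For the rest of this section we assume
\[
q\geq\max\{4,p(G)\},\qquad\Ric\geq-q,\qquad\lambda_0=q^2/4 .
\]
Call a nowhere vanishing vector field $Z$ on $\Mt$ \emph{horospherical} if $b=\log|Z|$ satisfies
\begin{equation}\label{horo}
\nabla_XZ=(Xb)Z-\langle X,Z\rangle\nabla b\ \text{ for all }X,\qquad|\nabla b|=1,\qquad\Delta b=q .
\end{equation}
The first equation shows that $\nabla Z$ is skew, so $Z$ is a Killing field. The model is a horizontal translation of the upper half space $\mathbb H^{q+1}$. The next statement does not use the hyperbolicity of $G$.

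\begin{proposition}\label{kill}
There are a horospherical field $Z$ and a smooth function $u$ on $\Mt$ with $\nabla u=Z/|Z|^2$.
\end{proposition}

\begin{proof}
Choose a positive solution of $\Delta\psi=-\lambda_0\psi$ on $\Mt$. By Harnack's inequality and elliptic estimates, all derivatives of $\log\psi$ are bounded. Integration by parts gives, for $\phi\in W^{1,2}$,
\[
\int|\nabla\phi|^2-\lambda_0\int\phi^2=\int\psi^2|\nabla(\phi/\psi)|^2 .
\]
Take exponents $q_k>q$ decreasing to $q$. Let $u_k$ be given by Proposition \ref{exist} with $p=q_k$, and let $f_k,\phi_k,e_k,B_k$ be the associated objects. Define
\[
D_k=\frac4{q_k}\psi^2|\nabla(\phi_k/\psi)|^2+f_k^{q_k-2}|B_k|^2+\big(\Ric(e_k,e_k)+q\big)\phi_k^2 ,
\]
where the last two terms are taken to be zero on $\{f_k=0\}$. All three terms are nonnegative. Since $q_k>4$, (\ref{int}) gives
\[
\int D_k\leq\delta_k\int\phi_k^2,\qquad\delta_k=q-q^2/q_k\to0 .
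\]

We localize this inequality. Fix a bounded fundamental domain $M_0$, a point $o\in M_0$, and positive numbers $(a_h)_{h\in G}$ with sum $1$. Then
\[
\sum_{g\in G}\sum_{h\in G}a_h\int_{ghM_0}D_k=\int D_k\leq\delta_k\sum_{g\in G}\int_{gM_0}\phi_k^2 .
\]
So some $g=g_k$ satisfies
\[
\int_{gM_0}\phi_k^2>0,\qquad\sum_ha_h\int_{ghM_0}D_k\leq\delta_k\int_{gM_0}\phi_k^2 .
\]
Replace $u_k$ by $u_k\circ g_k$ and $\psi$ by $\psi_k=\psi\circ g_k$. Normalize these so that $u_k(o)=0$, $\int_{M_0}\phi_k^2=1$ and $\psi_k(o)=1$. Now $D_k\to0$ in $L^1_{loc}$.

Along a subsequence, $\psi_k$ converges in $C^\infty_{loc}$ to a positive solution $\psi_\infty$ of the same equation. As $\nabla(\phi_k/\psi_k)\to0$ in $L^2_{loc}$, the Poincar\'e inequality and the normalization show that $\phi_k\to c\,\psi_\infty$ in $L^2_{loc}$ with $c>0$. In particular $\nabla u_k$ is bounded in $L^3_{loc}$. By (\ref{reg}), a further subsequence converges in $C^1_{loc}$ to a $3$-harmonic function $u$, and $f=|\nabla u|$ satisfies
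\[
f^{q/2}=c\,\psi_\infty>0 .
\]
On each compact set the equation for $u_k$ is therefore uniformly elliptic for large $k$, with uniformly H\"older coefficients. By Schauder estimates the convergence is smooth. Since $D_k\to0$, the limit has $B=0$ and $\Ric(e,e)=-q$. By (\ref{kato}) it also has $f_1=0$.

Put $b=-\log f$. The equations $B=0$ and $f_1=0$ say that
\[
D^2u=-(du\otimes db+db\otimes du).
\]
Hence $Z=f^{-2}\nabla u$ has $\log|Z|=b$ and satisfies the first equation of (\ref{horo}). Formula (\ref{boch}) reduces to $\Delta b=q$. Finally $\exp(-qb/2)$ is an eigenfunction with eigenvalue $q^2/4$, that is,
\[
\tfrac{q^2}4|\nabla b|^2-\tfrac q2\Delta b=-\tfrac{q^2}4 .
\]
So $|\nabla b|=1$.
\end{proof}

Let $I$ be the isometry group of $\Mt$, and identify its Lie algebra $\mathfrak i$ with the space of Killing fields. Let $\mathcal C\subset\mathfrak i$ be the set of horospherical fields. It is invariant under $I$ and under multiplication by nonzero scalars. Because $|\nabla\log|Z||=1$ for $Z\in\mathcal C$, a limit of such fields vanishes everywhere or nowhere. Thus $\mathcal C\cup\{0\}$ is closed.

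We use the following structure theorem \cite{MMS}, \cite[Section 5]{CCMT}. A non-amenable, Gromov hyperbolic, locally compact group has a maximal compact normal subgroup $W$. The quotient by $W$ is either totally disconnected, or a virtually connected adjoint simple Lie group of real rank one.

This applies to $I$, in which $G$ is a cocompact lattice. The field $Z$ of Proposition \ref{kill} has $Zu=1$, so its orbits are unbounded and the identity component $I^0$ is not compact. We are therefore in the second case. It follows that $I^0$ acts cocompactly on $\Mt$. A connected group acts on the compact Lie group $W^0$ by inner automorphisms, so
\[
\mathfrak i=\mathfrak l\oplus\mathfrak w ,
\]
where $\mathfrak l$ is a simple ideal of real rank one and $\mathrm{Ad}(I^0)$ preserves a norm on $\mathfrak w$.

Let $\mathfrak a\oplus\mathfrak n$ be the solvable part of an Iwasawa decomposition of $\mathfrak l$, with root spaces $\mathfrak n=\mathfrak l_\alpha\oplus\mathfrak l_{2\alpha}$. The corresponding subgroup $AN\subset I$ acts properly and cocompactly on $\Mt$.

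\begin{lemma}\label{ab}
The field $Z$ is conjugate to an element of $\mathfrak n$, and $\mathfrak l_{2\alpha}=0$.
\end{lemma}

\begin{proof}
The norm of $Z$ tends to zero along a flow line of $-\nabla b$. Move the points of this line into a compact set by elements of $I^0$. The resulting conjugates of $Z$ lie in $\mathcal C$ and tend to zero. So $Z$ has no $\mathfrak w$-component and is nilpotent in $\mathfrak l$. Hence it is conjugate into $\mathfrak n$.

Suppose $\mathfrak l_{2\alpha}\neq0$. In rank one, $[X,\mathfrak l_\alpha]=\mathfrak l_{2\alpha}$ for every nonzero $X\in\mathfrak l_\alpha$. After conjugating by $N$, we may thus assume that the $\mathfrak l_{2\alpha}$-component $Z'$ of $Z$ is nonzero. Conjugating by $A$, rescaling and passing to the limit, we find $Z'\in\mathcal C$.

Since $Z'$ is central in $\mathfrak n$, the dual form $\zeta=\langle Z',\cdot\rangle$ and the function $b'=\log|Z'|$ are $N$-invariant. For $Y,Y'\in\mathfrak n$, the invariance of $\zeta$ gives $Y\zeta(Y')=\zeta([Y,Y'])$, whence
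\[
d\zeta(Y,Y')=\zeta([Y,Y']).
\]
But $d\zeta=2\,db'\wedge\zeta$ by (\ref{horo}), and $Yb'=Y'b'=0$. So $Z'$ is orthogonal to $[\mathfrak n,\mathfrak n]$, which contains $Z'$. This is a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{rig}. By Lemma \ref{ab}, $\mathfrak l=\mathfrak{so}(d+1,1)$ and $\mathfrak n\cong\mathbb R^d$. Every nonzero $Y\in\mathfrak n$ is a multiple of a conjugate of $Z$. So $Y$ is horospherical and $Y/|Y|^2$ is a gradient.

Parametrize $A$ so that $(a_t)_*Y=e^{-t}Y$ on $\mathfrak n$. The function $b_Y=\log|Y|$ is $N$-invariant, and $b_Y\circ a_t=b_Y+t$. A difference $b_Y-b_{Y'}$ is harmonic and $AN$-invariant. It attains its maximum, so it is constant. By polarization there are a function $b$, a basis $Y_1,\dots,Y_d$ of $\mathfrak n$ and functions $u_1,\dots,u_d$ such that
\[
\langle Y_i,Y_j\rangle=e^{2b}\delta_{ij},\qquad\nabla u_i=e^{-2b}Y_i,\qquad Y_ib=0 .
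\]
In particular $Y_ju_i=\delta_{ij}$. Let $F=\{b=u_1=\dots=u_d=0\}$. Each $AN$-orbit meets $F$ exactly once, at a point depending continuously on the orbit. So $F$ is a compact connected submanifold.

We claim that $d=q$. Let $m(s)$ be the volume of the compact set
\[
\{s\leq b\leq s+1,\ 0\leq u_i\leq1\text{ for all }i\}.
\]
The flow $\Phi_t$ of $\nabla b$ preserves each $u_i$, adds $t$ to $b$, and multiplies volume by $e^{qt}$. Thus $m(t)=e^{qt}m(0)$. The isometry $a_t$ also adds $t$ to $b$, and $u_i\circ a_t=e^{-t}u_i+\mathrm{const}$. As $N$ translates the $u_i$ and preserves volume, this gives $m(0)=e^{-dt}m(t)$. The claim follows.

Differentiating $\langle Y_i,\nabla b\rangle=0$ and using (\ref{horo}), we get
\[
D^2b(X,Y_i)=\langle X,Y_i\rangle .
\]
So $D^2b$ is the identity on the $q$-dimensional span of the $Y_i$. On the other hand, Bochner's formula with $|\nabla b|=1$ and $\Delta b=q$ gives
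\[
|D^2b|^2=-\Ric(\nabla b,\nabla b)\leq q .
\]
Hence $D^2b$ vanishes on the orthogonal complement of the $Y_i$. It follows that $\Phi_t$, like $N$, carries the fibers of $(u_1,\dots,u_q,b)$ isometrically to one another. The map
\[
(y,t,x)\longmapsto\exp\Big(\sum y_iY_i\Big)\Phi_t(x)
\]
is therefore an isometry from $(\mathbb R^q\times\mathbb R,\ e^{2t}|dy|^2+dt^2)\times F$ onto $\Mt$. The first factor is $\mathbb H^{q+1}$, and Theorem \ref{rig} is proved. Corollary \ref{cor} is the case $q=k-1$.

\section{The volume entropy}

We now prove Theorem \ref{flex}. We attach a sparse family of handles to a hyperbolic manifold and label them by elements of $G$. The labels met along a path will record almost all of its entropy. We then change the fundamental group to $G$ by surgery near a sparse graph. A conformal change makes the curvature created by the surgery negligible.

Fix $n\geq4$ and $0<\varepsilon<1$. We begin with the graph.

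\begin{lemma}\label{sparse}
There is a closed oriented hyperbolic $n$-manifold $N_*$, with a smooth triangulation, having the following property. For every $\eta>0$, some finite cover $N$ contains a connected subgraph $S$ of its $1$-skeleton, passing through the base vertex, such that $\pi_1(S)\to\pi_1(N)$ is onto and the number $|S|$ of edges satisfies $|S|+1\leq\eta\,\mathrm{vol}\,N$.
\end{lemma}

\begin{proof}
A cocompact arithmetic lattice of simplest type virtually embeds in a right-angled Coxeter group \cite{BHW}, so it is virtually RFRS \cite{A}. Its first $L^2$-Betti number is zero \cite{D}. Kielak \cite{K} proved that an infinite finitely generated group with these two properties virtually maps onto $\mathbb Z$ with finitely generated kernel. We may thus take $\pi_1(N_*)=H\rtimes\langle t\rangle$, with $H$ infinite, finitely generated and residually finite.

Choose a characteristic subgroup $H_1\subset H$ of large finite index $j$. Let $N$ be the cover with group $H_1\rtimes\langle t^k\rangle$, which has degree $jk$. Let $S$ be the union of edge loops representing $t^k$ and a fixed finite generating set of $H_1$. Then $|S|\leq C(H_1)+k|t|$, where $|t|$ is the length of an edge loop for $t$ in $N_*$. Take first $j$ and then $k$ large.
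\end{proof}

Inside a fixed embedded ball about the base vertex, choose a small ball $D$ whose closure misses the $1$-skeleton. Replace $D$ by a punctured $S^1\times S^{n-1}$, with a fixed metric of diameter less than $1$ which extends the hyperbolic one. Call the result $N^+$. Add to $S$ a fixed smooth loop which passes once through the handle and is transverse to $\partial D$. We obtain a connected graph $S^+$ carrying $\pi_1(N^+)$. The manifolds $N^+$ have bounded geometry, uniformly in the cover $N$.

\begin{lemma}\label{infl}
There are $R,C_1\geq1$, independent of $N$, with the following property. Let $U\supset S^+$ be a closed subset of $N^+$ and put $\rho=d(\cdot,U)$. There are smooth functions $w\geq0$, equal near $U$ to an arbitrarily large constant, such that
\begin{enumerate}
\item the metric $e^{2w}g$ has $-1-\varepsilon\leq K\leq\varepsilon$;
\item $w=0$ where $\rho\geq R+1$, and $e^w\leq C_1\rho^{-2}$ where $0<\rho\leq R+1$.
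\end{enumerate}
\end{lemma}

\begin{proof}
Bounded geometry provides cutoff functions with values in $[0,1]$, as follows. For $j\geq1$, $\chi_j$ is $1$ on $\{\rho\leq j\}$ and $0$ on $\{\rho\geq j+1\}$, with $|\nabla\chi_j|^2+|D^2\chi_j|\leq C$. For $i\geq1$, $\chi_{-i}$ is $1$ on $\{\rho\leq2^{-i}\}$ and $0$ on $\{\rho\geq2^{1-i}\}$, with $|\nabla\chi_{-i}|^2+|D^2\chi_{-i}|\leq C4^i$. Put
\[
w=\delta\sum_{j=1}^R\chi_j+\sum_{i=1}^J\chi_{-i}.
\]
The sectional curvature $K_w$ of $e^{2w}g$ satisfies
\[
|e^{2w}K_w-K_g|\leq3\big(|\nabla w|^2+|D^2w|\big).
\]
On $\{\rho\geq1\}$ we have $K_g=-1$, and (1) holds once $\delta$ is small. On $\{2^{-i}\leq\rho\leq2^{1-i}\}$ with $i\leq J$ we have $w\geq\delta R+i-1$, and on $\{\rho\leq2^{-J}\}$ we have $w=\delta R+J$. Since $e^2>4$, it follows that $|K_w|\leq Ce^{-2\delta R}$ on $\{\rho\leq1\}$. So (1) holds for large $R$, whatever $J$ is. At most $1+\log_2^+(1/\rho)$ of the $\chi_{-i}$ are nonzero at a point, which gives (2).
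\end{proof}

Define a weight on $N^+\setminus S^+$ by
\[
\Psi=1+4C_1\,d(\cdot,S^+)^{-2}\,\mathbf 1_{\{d(\cdot,S^+)\leq2R+2\}} .
\]
Then $e^w\leq\Psi$ wherever $d(\cdot,U)\geq\frac12d(\cdot,S^+)$. The \emph{weighted length} of a curve is the integral of $\Psi$ along it.

\begin{lemma}\label{loops}
For a suitable cover $N$ and a point $o\in N\setminus(\overline D\cup S^+)$, there are $c,C>0$ with the following property. For all large $T$, at least $ce^{(n-1)T}$ elements of $\pi_1(N,o)$ are represented by loops in $N\setminus(D\cup S^+)$ of weighted length at most $(1+2\varepsilon)T+C$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the identity outside $D$, and the radial projection to $\partial D$ on $D$ minus its center. On $N$ put $\Psi'=\max\{1,\|d\sigma\|\,\Psi\circ\sigma\}$. The weighted length of $\sigma\circ\gamma$ is at most $\int_\gamma\Psi'$.

Since $n-1\geq3$, the inverse square of the distance to an edge is locally integrable. So is the inverse square of the distance to a point on $\partial D$. Therefore
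\[
\int_N(\Psi'-1)\leq C_2(|S|+1),
\]
with $C_2$ independent of $N$. By Lemma \ref{sparse} we can fix $N$ so that $\Psi'$ has mean at most $1+\varepsilon$.

Choose a geodesic segment $\gamma$ of length $T$ at random according to the Liouville probability. By Markov's inequality, $\int_\gamma\Psi'\leq(1+2\varepsilon)T$ with probability at least $1/2$. Fix a compact subset of $N\setminus(\overline D\cup S^+)$ containing $7/8$ of the volume. With probability at least $1/4$, both endpoints of $\gamma$ also lie in this set. Almost surely $\sigma\circ\gamma$ is defined and misses $S^+$.

Join the endpoints to $o$ by paths in $N\setminus(D\cup S^+)$ of bounded weighted length. If the resulting loop has a prescribed homotopy class, then a lift of $\gamma$ to $\mathbb H^n$ starts and ends in two prescribed balls of bounded radius. This has probability $O(e^{-(n-1)T})$, and the lemma follows.
\end{proof}

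Fix this $N$, and write $\Gamma=\pi_1(N,o)$ and $\pi_1(N^+,o)=\Gamma*\langle z\rangle$. Represent $z$ and a finite generating set of $\Gamma$ by fixed loops missing $S^+$, with those for $\Gamma$ in $N\setminus D$. For large $T$, let $\mathcal A\subset\Gamma$ consist of $m=\lfloor ce^{(n-1)T}\rfloor$ of the elements given by Lemma \ref{loops}. Each $az$ with $a\in\mathcal A$ has a representative of weighted length at most
\[
T'=(1+2\varepsilon)T+C',
\]
where $C'$ does not depend on $T$. Let $U$ be a closed metric neighborhood of $S^+$, so thin that $d(\cdot,U)\geq\frac12d(\cdot,S^+)$ along the finitely many loops just chosen.

\medskip
\emph{The labels.} Let $G_r$ be the ball of radius $r$ in a word metric on $G$. Put $\omega=\lim\frac1r\ln|G_r|>0$. By submultiplicativity, $|G_r|\geq e^{\omega r}$ for all $r$. Take the largest $r$ with $|G_r|\leq m/(4\ln m)$. Then, as $T\to\infty$,
\begin{equation}\label{rate}
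\omega r=(n-1+o(1))\,T .
\end{equation}

Choose a finite quotient $\Lambda$ of $\Gamma$ into which $\mathcal A$ injects. There is a map $\ell:\Lambda\to G_r$ such that
\begin{equation}\label{col}
\ell(x\mathcal A)=G_r\qquad\text{for every }x\in\Lambda .
\end{equation}
This is the coloring argument of Erd\H os and Lov\'asz \cite{EL}. For a uniformly random $\ell$, condition (\ref{col}) fails at a given $x$ with probability at most $|G_r|e^{-m/|G_r|}\leq m^{-3}$. The set $x\mathcal A$ meets $x'\mathcal A$ for at most $m^2$ elements $x'$. So their local lemma applies for large $m$.

Let $N'$ be the cover of $N^+$ defined by $\Gamma*\langle z\rangle\to\Lambda$, $z\mapsto1$. It is the $\Lambda$-cover of $N$, with one handle attached for each $x\in\Lambda$. Hence $\pi_1(N')$ is the free product of $\ker(\Gamma\to\Lambda)$ with the free group on the lifts $z_x$ of $z$. Define
\[
\theta:\pi_1(N')\to G
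\]
to be trivial on the first factor, with $\theta(z_x)=\ell(x)$. This homomorphism is onto.

\medskip
\emph{The manifold.} Since $G$ is finitely presented, $\ker\theta$ is the normal closure of finitely many elements. The interior of $U$ is connected and carries $\pi_1(N^+)$. So its preimage $U'\subset N'$ is connected and carries $\pi_1(N')$. Represent those elements, up to conjugacy, by disjoint embedded circles in $U'$. Their normal bundles are trivial because $N'$ is orientable. As $n\geq4$, surgery on these circles gives a closed manifold $M$ with $\pi_1(M)=G$. A loop of $N'$ which avoids $U'$ represents in $M$ its image under $\theta$.

Choose any metric on $M$ which agrees with that of $N'$ outside a compact subset of $U'$. Take $w$ from Lemma \ref{infl}, lift it to $N'$, and extend it by its constant value over the surgered region. Multiply the metric by $e^{2w}$. If the constant is large enough, then $-1-\varepsilon\leq K\leq\varepsilon$ on all of $M$.

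\medskip
\emph{The entropy.} Given $a_1,\dots,a_j\in\mathcal A$, lift the loop $a_1z\,a_2z\cdots a_jz$ to $N'$, starting at the lift of $o$ indexed by $1\in\Lambda$. Close it up by the lift of a word of bounded length in the chosen generators of $\Gamma$. The resulting loop avoids $U'$, and $e^w\leq\Psi$ along it. So its length in $M$ is at most $jT'+C''$, with $C''$ independent of $j$. Its class in $G$ is
\[
\ell(a_1)\,\ell(a_1a_2)\cdots\ell(a_1\cdots a_j).
\]
By (\ref{col}) the successive factors can be prescribed freely in $G_r$. Thus every element of $G_{jr}$ moves the base point of $\Mt$ by at most $jT'+C''$. Letting $j\to\infty$ and using (\ref{rate}), we obtain
\[
v\geq\frac{\omega r}{T'}=\frac{n-1}{1+2\varepsilon}+o(1)\qquad(T\to\infty).
\]
Multiplying the metric by $1+\varepsilon$ gives $-1\leq K\leq\varepsilon$ and divides $v$ by $\sqrt{1+\varepsilon}$. Since $\varepsilon$ is arbitrary, Theorem \ref{flex} follows.

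\medskip
Several questions are left open. We do not know whether the restriction $q\geq4$ in Theorem \ref{rig} is necessary. Nor do we know whether the hyperbolicity of $G$ can be dropped; it enters only through the structure of the isometry group. For lattices of the other rank one spaces the inequality is strict, and the best constant remains to be found. Finally, the entropy of Brownian motion lies between $4\lambda_0$ and $v^2$, and our arguments do not decide which of the two it resembles.

\end{document}
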